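# The Semialgebraic Orbit Problem beyond a Single Diagonalisable Matrix

Claude

*Autonomous unpublished manuscript*

**Abstract.** Given a matrix $A\in\mathbb Q^{d\times d}$ and semialgebraic sets $S,T\subseteq\mathbb R^d$, the *Semialgebraic Orbit Problem* asks whether $A^nS$ meets $T$ for some $n$. Almagor, Ouaknine and Worrell proved it decidable for $d\le3$. Preprints of December 2026 yield decidability for diagonalisable $A$ in every dimension. We extend these results in two directions.

First, we allow arbitrary Jordan blocks in arbitrary dimension. We attach a computable exponent to each instance, and decide the instance whenever the exponent is infinite or lies below a positive threshold. In dimensions four and five we handle every exponent up to $3/4$. At exponent $1$ a known Diophantine obstruction appears, and we determine exactly which matrices carry it.

Second, we allow any number of commuting diagonalisable matrices, under a rank condition on the moduli of their eigenvalues. This decides multiple reachability for all diagonalisable matrices in the plane, for the volume-preserving ones in dimension three, and for orthogonal matrices in every dimension. Both results use an effective cancellation bound from a recent preprint of Baccetti.

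## 1 Introduction

Let $A$ be a rational $d\times d$ matrix and let $S,T\subseteq\mathbb R^d$ be semialgebraic. We study the problem of deciding whether $A^nx\in T$ for some $x\in S$ and $n\in\mathbb N$. This is the reachability question for a linear loop whose initial and exit conditions are given by polynomial inequalities.

One distinction among matrices organises the earlier work. Call $A$ *mixed* if it has both

- a Jordan block of size at least two at a non-zero eigenvalue, and
- an eigenvalue whose argument is an irrational multiple of $\pi$.

No matrix of size at most three is mixed.

Kannan and Lipton [14] solved the case in which $S$ and $T$ are points. Almagor, Ouaknine and Worrell [1] decided the semialgebraic problem for $d\le3$, and later extended this to first-order queries [2]. Their analysis of real eigenvalues adapts to every dimension when all arguments are rational multiples of $\pi$. Karimov et al. [16] reduced the diagonalisable case, in every dimension, to the Positivity Problem for simple recurrences.

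In December 2026, Baccetti [3] and He and Jian [11] proved that problem decidable, building on OpenAI's work on Vojta's conjecture [21]. See also [13], and the announcement by Alpöge and a collaborator reported in [3]. He and Jian point out the consequence for diagonalisable systems. They also report a manuscript on Positivity that permits Jordan blocks at non-dominant roots. The unmixed case should therefore be regarded as known. For mixed matrices there is an obstruction already in dimension four, where a complete decision procedure would compute the Diophantine approximation types of certain transcendental numbers [10, 22].

**Jordan blocks.** Our first result applies to every matrix. The power $A^n$ is the product of a shear, a scaling and a rotation. We show that, beyond a computable time, $A^nS$ meets $T$ exactly when the rotation lies in a *window* that depends semialgebraically on $n$. The largest ball in the window has radius of order $n^{-a}$ for a computable rational $a\ge0$, the *exponent* of the instance. We put $a=\infty$ if the window eventually contains no ball. We prove the following (Theorem 9, Corollary 10 and Proposition 11).

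- In every dimension, the problem is decidable when $a=\infty$ or $a<\delta(A)$, where $\delta(A)>0$ is computable. This includes all instances with unmixed matrices, and hence the main theorem of [1].
- For $d\le5$, the problem is decidable unless $3/4<a<\infty$.
- Every mixed matrix has instances of exponent $1$ that encode an approximation type.

For example, let $A$ be the direct sum of an irrational rotation and a shear, with $A^n(1,0,0,1)=(\cos n\varphi,\sin n\varphi,n,1)$. The target $\{x_3\ge1,\ |x_2-x_3^{-1/3}|<c\,x_3^{-3/4}\}$ has exponent $3/4$, and our result shows that it is reached for every rational $c>0$.

**Several matrices.** Our second result replaces $A^n$ by $A_1^{n_1}\cdots A_m^{n_m}$, where the $A_i$ commute and are diagonalisable. We decide this problem in every dimension if the moduli of the non-zero eigenvalues generate a group of rank at most one. We also decide it if that rank is two and all arguments are rational multiples of $\pi$ (Theorem 14).

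A special case is *multiple reachability*: does the orbit of some point of $S$ contain $m$ distinct points of $T$? Karimov, Kelmendi, Ouaknine and Worrell [17] proved this undecidable in general. They decided it in the plane for rotations and for halfplane targets, and left the general planar case and the diagonalisable case open. We settle it for all diagonalisable matrices in the plane, and for natural classes in higher dimension (Corollary 15).

Section 2 states the cancellation bound of [3] and adapts it to our needs. That bound comes from a very recent preprint, which reports a Lean formalisation, and we use it without reproving it. Section 3 constructs the windows and shows that slowly shrinking windows are hit. Section 4 treats one matrix. Section 5 treats several, by an elimination procedure that lowers the number of exponents.

## 2 Mathematical Tools

We write $\mathbb T$ for the unit circle, $|\cdot|$ for the maximum norm on vectors, and $\|\cdot\|$ for the distance to the nearest integer point. For tuples, $z^E$ denotes $\prod_l z_l^{E_l}$.

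### 2.1 Algebraic numbers

Arithmetic and comparison of algebraic numbers are effective [6]. So is finding the multiplicative relations among finitely many of them [20].

Let $h$ be the absolute logarithmic height [8]. A non-zero element $x$ of a number field of degree $D$ satisfies $\big|\log|x|\big|\le Dh(x)$. If $\alpha_1,\dots,\alpha_r$ are multiplicatively independent, we can compute $c_0\in(0,1]$ such that
$$h(\alpha^E)\ge c_0|E|\qquad(E\in\mathbb Z^r).\tag{1}$$
Indeed, the left side extends to a computable seminorm on $\mathbb R^r$. By Northcott's theorem its balls contain finitely many lattice points, so it is a norm.

**Theorem 1** (Baker; see [4]). *Let $\gamma_l=\exp(2\pi i\theta_l)$, $1\le l\le k$, be multiplicatively independent algebraic numbers in $\mathbb T$. One can compute $\kappa\in\mathbb N$ and $c>0$ such that $\|E\cdot\theta\|\ge c|E|^{-\kappa}$ for all non-zero $E\in\mathbb Z^k$.*

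**Theorem 2** (Kronecker; see [9]). *If the coordinates of $v\in\mathbb R^p$ are linearly independent over $\mathbb Q$, then $\{tv:t\ge t_0\}$ is dense modulo $\mathbb Z^p$ for every $t_0$.*

We also use the Gelfond–Schneider theorem: if $\rho,\sigma>0$ are multiplicatively independent algebraic numbers, then $\tau=\log\sigma/\log\rho$ is transcendental. Hence $\mathbb Q(\tau)$ is a computable ordered field. Equality is tested symbolically, and signs are found by approximating $\tau$.

### 2.2 First-order theory of the reals

Semialgebraic sets are defined with real algebraic coefficients, and quantifier elimination is effective [6]. We use two further standard facts [7]. A semialgebraic family of non-empty sets has a semialgebraic choice function. A bounded semialgebraic function of $t$ is given, for large $t$, by a convergent power series in $t^{-1/p}$ for some $p\ge1$.

Such a function is therefore either eventually zero or asymptotic to $ct^{-a}$, with $c\ne0$ and $a\in\mathbb Q_{\ge0}$. We can decide which case holds, and find $a$ by testing each rational in turn with a first-order sentence.

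### 2.3 Cancellation in sums

Let $\mathbb K\subseteq\mathbb C$ be a number field of degree $D$. Put
$$\delta_{\mathbb K}=\frac1D\log|\operatorname{disc}\mathbb K|,\qquad \operatorname{rad}(x)=\frac1D\sum_{\operatorname{ord}_{\mathfrak p}(x)\ne0}\log \mathrm N\mathfrak p .$$
Then $\operatorname{rad}(x)\le2h(x)$, $\operatorname{rad}(xy)\le\operatorname{rad}(x)+\operatorname{rad}(y)$ and $\operatorname{rad}(x^n)\le\operatorname{rad}(x)$.

**Theorem 3** (Baccetti [3, Theorem 2.1], Archimedean case). *There is a computable function $C:\mathbb N\to\mathbb N$ with the following property. Let $1\le J\le L$, $D\le L$, $H\ge0$ and $x_1,\dots,x_J\in\mathbb K^\times$. Suppose that $h(x_i)\le LH$ for all $i$ and $h(x_i/x_j)\ge H$ for all $i\ne j$. If $|x_i|\ge e^H|x_1+\dots+x_J|$ for every $i$, then*
$$H\le C(L)\Big(1+\delta_{\mathbb K}+\sum_i\operatorname{rad}(x_i)\Big).$$

We need the following consequence. The step of removing terms one at a time is taken from [3, Corollary 3.3], which treats a single exponent.

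**Lemma 4.** *Given multiplicatively independent $\alpha_1,\dots,\alpha_r\in\mathbb K^\times$, integers $J,B\ge1$ and a rational $\varepsilon\in(0,1)$, one can compute $\eta>0$ and $Z_0$ with the following property. Let $Z\ge Z_0$, and consider a non-empty family of at most $J$ pairs $(c_i,E_i)\in\mathbb K^\times\times\mathbb Z^r$ such that*
$$h(c_i)\le\eta Z,\qquad |E_i|\le BZ,\qquad |E_i-E_j|\ge\varepsilon Z\quad(i\ne j).$$
*Then $\big|\sum_ic_i\alpha^{E_i}\big|\ge e^{-\varepsilon Z}\max_i|\alpha^{E_i}|$.*

*Proof.* Put $x_i=c_i\alpha^{E_i}$, $\xi=c_0\varepsilon/(4J)$ and $H=\xi Z$. We require $\eta\le\min(\xi,\varepsilon/(2D))$. By (1), $h(x_i/x_j)\ge c_0\varepsilon Z-2\eta Z\ge H$. Also $h(x_i)\le LH$ for a computable $L\ge J,D$ that does not depend on $\eta$ or $Z$. Finally,
$$\operatorname{rad}(x_i)\le2\eta Z+2\sum_lh(\alpha_l).$$
Decrease $\eta$ so that $2J\eta\,C(L)\le\xi/2$. Then choose $Z_0$ so that, for $Z\ge Z_0$, we have $H\ge1$ and the conclusion of Theorem 3 is false for every non-empty subfamily.

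Each non-empty subfamily, with sum $\Sigma$, now has a term with $|x_i|<e^H|\Sigma|$. Removing that term leaves a sum of modulus at most $e^{2H}|\Sigma|$. Starting from the whole family and repeating, we find that every term satisfies
$$|x_i|\le e^{2JH}\Big|\sum_jx_j\Big|\le e^{\varepsilon Z/2}\Big|\sum_jx_j\Big|.$$
The claim follows, since $|c_i|\ge e^{-D\eta Z}\ge e^{-\varepsilon Z/2}$. ∎

## 3 Shrinking Windows

### 3.1 Analysis of an Instance

Fix an instance $(A,S,T)$. Let $\Delta$ be the group generated by the numbers $\lambda/|\lambda|$, for $\lambda$ a non-zero eigenvalue of $A$. Its rank $k$ is the *angular rank* of $A$. Let $P$ be the order of its torsion subgroup. The $P$-th powers in $\Delta$ form a free abelian group. We compute a basis $\gamma=(\gamma_1,\dots,\gamma_k)$ of it and write $\gamma_l=\exp(2\pi i\theta_l)$. The numbers $1,\theta_1,\dots,\theta_k$ are linearly independent over $\mathbb Q$.

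The matrix $A$ is invertible on $W=A^d\mathbb R^d$. Put $B=(A|_W)^P$. For $0\le j<P$, the set $A^{d+j+Pn}S$ meets $T$ if and only if $B^n(A^{d+j}S)$ meets $T\cap W$. We call the $P$ instances $(B,A^{d+j}S,T\cap W)$ the *components* of $(A,S,T)$. Together they account for all times from $d$ onwards. For the rest of this section, fix a component $(B,S',T')$.

Write the multiplicative Jordan decomposition of $B$ as $U\sum_\mu\mu\Pi_\mu$. Here $U$ is unipotent, $\mu$ ranges over the eigenvalues of $B$, and the $\Pi_\mu$ are the spectral projections. We have $\mu=|\mu|\gamma^{E_\mu}$ with $E_\mu\in\mathbb Z^k$ and $E_{\bar\mu}=-E_\mu$. For $t,s\in\mathbb R$ and $z\in\mathbb T^k$, define the real matrix
$$M(t,s,z)=U^t\sum_\mu|\mu|^sz^{E_\mu}\Pi_\mu,\qquad\text{where }U^t=\sum_{i<d}\binom ti(U-I)^i .$$
Then $B^n=M(n,n,\gamma^n)$, where $\gamma^n=(\gamma_1^n,\dots,\gamma_k^n)$. Separating the rotation from the rest of the dynamics is a standard device; see [15], and [19] for its use in computing densities. We also separate the time $t$ of the shear from the time $s$ of the scaling.

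**Definition 5.** The *window* at time $t$ is
$$\Omega(t)=\{z\in\mathbb T^k: M(t,s,z)S'\cap T'\ne\emptyset\text{ for all sufficiently large }s\}.$$
Its *width* $w(t)$ is the supremum of the radii, at most $1$, of the balls of $\mathbb T^k$ contained in $\Omega(t)$. It is $0$ if there is no such ball. For $k=0$ the torus is a point, so $w(t)\in\{0,1\}$.

By quantifier elimination, the condition $MS'\cap T'\ne\emptyset$ is a Boolean combination of sign conditions on finitely many polynomials $R$ in the entries of $M$. For each of them we can write
$$R(M(t,s,z))=\sum_ir_i^s\,f_{R,i}(t,z),\qquad r_1>r_2>\dots>0.\tag{2}$$
The $r_i$ are algebraic. Each $f_{R,i}$ is a polynomial in $t$ and a Laurent polynomial in $z$, with algebraic coefficients. It is real-valued, because the functions $s\mapsto r_i^s$ are linearly independent. We omit those $f_{R,i}$ that vanish identically.

For fixed $(t,z)$, the eventual sign of (2) as $s\to\infty$ is the sign of the first non-zero value $f_{R,i}(t,z)$, or zero if there is none. Thus $\Omega$ and $w$ are semialgebraic and computable.

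By Section 2.2, either $w(t)\sim ct^{-a}$ with $c>0$ and a computable rational $a\ge0$, or $w$ is eventually zero. In the latter case put $a=\infty$. This $a$ is the *exponent* of the component. The exponent of $(A,S,T)$ is the least exponent of its components.

**Lemma 6.** *One can compute $N$ such that, for all integers $n\ge N$, the following are equivalent:*

1. *$B^nS'$ meets $T'$;*
2. *$\gamma^n\in\Omega(n)$;*
3. *$\gamma^n$ is an interior point of $\Omega(n)$.*

*Proof.* Consider a polynomial $R$ for which the sum (2) is non-empty. Write $f_{R,1}(t,z)=\sum_Eq_E(t)z^E$ with non-zero polynomials $q_E$. Beyond a computable bound, $q_E(n)\ne0$ and $h(q_E(n))=O(\log n)$, with a computable constant. Choose a rational $\varepsilon\in(0,1)$ with $e^{-\varepsilon}>r_2/r_1$ if $r_2$ exists. Lemma 4, with $Z=n$ and exponent vectors $nE$, gives
$$|f_{R,1}(n,\gamma^n)|\ge e^{-\varepsilon n}$$
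beyond a computable bound. After division by $r_1^n$, the other terms of (2) are at most a polynomial in $n$ times $(r_2/r_1)^n$.

We can therefore compute $N$ such that, for $n\ge N$ and every such $R$, the number $f_{R,1}(n,\gamma^n)$ is non-zero and has the sign of $R(B^n)$. The same signs persist on a neighbourhood of $\gamma^n$, and on that neighbourhood they determine membership of $\Omega(n)$. ∎

It remains to show that wide windows are hit. Suppose that $a<\infty$ and $k\ge1$. Choose a semialgebraic function $\zeta$ such that, for large $t$, the ball of radius $w(t)/2$ about $\zeta(t)$ lies in $\Omega(t)$. Write $\zeta(t)=\exp(2\pi i\,c(t))$ coordinatewise, using an analytic branch of the argument near $\lim_{t\to\infty}\zeta(t)$. Each coordinate of $c$ is then a convergent power series in $t^{-1/p}$, which may be differentiated term by term. In particular $c'(t)=O(1/t)$.

If $\|n\theta-c(n)\|=o(n^{-a})$ along an infinite sequence of integers $n$, then $\gamma^n\in\Omega(n)$ infinitely often. The next two lemmas provide such sequences. Their implied constants depend only on $\theta$ and $c$.

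### 3.2 The case of arbitrary angular rank

Let $\kappa$ be as in Theorem 1, and put $\delta(A)=1/(k+\kappa+1)$. For $k=0$ put $\delta(A)=1$.

**Lemma 7.** *If $k\ge1$, then $\|n\theta-c(n)\|=O(n^{-\delta(A)})$ for infinitely many $n$.*

*Proof.* Write $\delta=\delta(A)$. Take a smooth function $\phi\ge0$ on $\mathbb R^k$, of integral one and supported in the unit ball. For $0<\varepsilon<1$, let $\phi_\varepsilon$ be the $\mathbb Z^k$-periodisation of $\varepsilon^{-k}\phi(x/\varepsilon)$. Its Fourier coefficients are $\widehat\phi(\varepsilon E)$, and $\widehat\phi$ decays faster than any power.

Let $I$ be an interval of integers and let $y\in\mathbb R^k$. Summing geometric series and applying Theorem 1 gives
$$\sum_{n\in I}\phi_\varepsilon(n\theta-y)\ \ge\ |I|-\sum_{E\ne0}\frac{|\widehat\phi(\varepsilon E)|}{2\|E\cdot\theta\|}\ \ge\ |I|-O(\varepsilon^{-k-\kappa}).$$
For a large integer $t$, take $\varepsilon=t^{-\delta}$ and $y=c(t)$. Since $\delta(k+\kappa)=1-\delta$, some $n\ge t$ with $n-t=O(t^{1-\delta})$ satisfies $\|n\theta-c(t)\|\le t^{-\delta}$. The bound on $c'$ gives $|c(n)-c(t)|=O(t^{-\delta})$. ∎

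### 3.3 The case of angular rank one

For $k=1$ we obtain an absolute threshold, using only the irrationality of $\theta$. Write $c(t)=c_\infty+c_1t^{-b}+\cdots$ with $c_1\ne0$ and $b>0$. Put $b=\infty$ if $c$ is constant.

The case $b\ge1$ below is Chebyshev's argument for inhomogeneous approximation. For $b<1$ we work near a point where the graph of $c$ is tangent to a family of lattice lines. This is in the spirit of Bambah and Chowla's bound for gaps between sums of two squares [5].

**Lemma 8.** *If $k=1$, then $\|n\theta-c(n)\|=O\big(n^{-(3+\min(b,1))/4}\big)$ for infinitely many $n$.*

*Proof.* Let $p/q$ be a convergent of $\theta$ with $q$ large, and put $\varepsilon=q\theta-p$. Then $0<|\varepsilon|<1/q$, and each sign of $\varepsilon$ occurs for infinitely many convergents.

Suppose first that $b\ge1$. Choose $n\in[q,2q)$ with $\|np/q-c_\infty\|\le1/q$. Since $|n\theta-np/q|<2/q$ and $c(n)-c_\infty=O(1/n)$, we get $\|n\theta-c(n)\|=O(1/n)$.

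Now let $b<1$. Replacing $(\theta,c)$ by $(-\theta,-c)$ if necessary, assume that $c_1<0$. For large $t$ we then have
$$c'(t)\sim|c_1|b\,t^{-1-b},\qquad 0<-c''(t)=O(t^{-2-b}).$$
Take a convergent with $\varepsilon>0$, and define a large real number $t_0$ by $c'(t_0)=\varepsilon/q$. Since $\varepsilon/q<q^{-2}$,
$$q=O\big(t_0^{(1+b)/2}\big).\tag{3}$$

Put $F(t)=\varepsilon t/q-c(t)$, so that $n\theta-c(n)=np/q+F(n)$. On $[t_0,\infty)$ the derivative $F'$ increases from $0$ towards $\varepsilon/q$, and $0<F''=O(t_0^{-2-b})$. Let $t_1\ge t_0$ be the first point at which $F$ is an integer multiple of $1/q$. Then $F(t_1)-F(t_0)<1/q$. As $p$ and $q$ are coprime, there is an integer $n\in[t_1,t_1+q)$ with $np/q+F(t_1)\in\mathbb Z$. It satisfies
$$\|n\theta-c(n)\|\le F(n)-F(t_1)\le qF'(t_1+q).\tag{4}$$

*Case $t_1\le2t_0$.* Here $n=O(t_0)$ by (3), and
$$F'(t_1)^2=2\int_{t_0}^{t_1}F'F''=O\big(t_0^{-2-b}/q\big).$$
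Using (3) again, the right side of (4) is
$$O\big(q^{1/2}t_0^{-1-b/2}+q^2t_0^{-2-b}\big)=O\big(t_0^{-(3+b)/4}+t_0^{-1}\big)=O\big(n^{-(3+b)/4}\big).$$

*Case $t_1>2t_0$.* The ratio $c'(3t_0/2)/c'(t_0)$ tends to $(2/3)^{1+b}<2/3$. Hence $F'\ge\varepsilon/(3q)$ on $[3t_0/2,\infty)$ when $q$ is large. From $F(t_1)-F(t_0)<1/q$ we obtain
$$t_1/4<t_1-3t_0/2<3/\varepsilon .$$
Since $q<1/\varepsilon$, this gives $n<13/\varepsilon$. The right side of (4) is at most $\varepsilon<13/n$.

In both cases $n\ge t_0$, and $t_0\to\infty$ as $q\to\infty$. ∎

## 4 The Semialgebraic Orbit Problem

**Theorem 9.** *Given $d$, a matrix $A\in\mathbb Q^{d\times d}$ and semialgebraic sets $S,T\subseteq\mathbb R^d$, one can compute the exponent $a$ of the instance and the rational number $\delta(A)>0$. Let $\mathcal H=\{n:A^nS\cap T\ne\emptyset\}$.*

1. *If $a=\infty$, then $\mathcal H$ is finite and can be computed.*
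2. *If $a<\delta(A)$, or if $A$ has angular rank one and $a\le3/4$, then $\mathcal H$ is infinite.*

*In particular, these instances can be recognised, and the Semialgebraic Orbit Problem is decidable for them.*

*Proof.* If $a=\infty$, then for each component we can compute a time after which $w(t)=0$. By Lemma 6, a hit at a time $n\ge N$ would give $\Omega(n)$ an interior point. This bounds $\mathcal H$ effectively, and each remaining time is tested by quantifier elimination.

For the second assertion, take a component of exponent $a$. If $k=0$, its window is the whole one-point torus for all large $t$. If $k\ge1$ and $a<\delta(A)$, apply Lemma 7. If $k=1$ and $a\le3/4$, apply Lemma 8, noting that $b>0$. In each case $\gamma^n\in\Omega(n)$ infinitely often, and Lemma 6 completes the proof. ∎

**Corollary 10.** *The problem is decidable for all unmixed matrices. In dimension $d\le5$ it is decidable for all instances except those with $3/4<a<\infty$.*

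*Proof.* If $A$ is unmixed, then $U=I$ or $k=0$. In the first case $w$ is constant, and in the second it takes values in $\{0,1\}$. Hence $a\in\{0,\infty\}$.

Angular rank at least two requires two distinct pairs of non-real eigenvalues. A non-trivial Jordan block then requires two more dimensions. Thus every mixed matrix with $d\le5$ has angular rank one. ∎

We now show that the obstruction of [10, 22] is present for every mixed matrix, by adapting the argument of [22]. The *approximation type* of a real number $\vartheta$ is $L(\vartheta)=\inf_{n\ge1}n\|n\vartheta\|$. We know of no method for computing it for the angles below.

**Proposition 11.** *Let $A$ be mixed, and let $\lambda$ be an eigenvalue such that $\omega=\lambda/|\lambda|=\exp(2\pi i\vartheta)$ is not a root of unity. A procedure that decides the instances with matrix $A$, singleton source and exponent $1$ yields an algorithm that computes $L(\vartheta)$ to any precision.*

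*Proof.* Choose $\mu\ne0$ and non-zero algebraic row vectors $u,v_1,v_2$ with
$$uA=\lambda u,\qquad v_1A=\mu v_1,\qquad v_2A=\mu v_2+v_1.$$
Choose a rational vector $x$ with $ux\ne0$ and $v_1x\ne0$. For $y$ with $uy\neq0$ and $v_1y\ne0$, put
$$t(y)=\mu\Big(\frac{v_2y}{v_1y}-\frac{v_2x}{v_1x}\Big),\qquad z(y)=\frac{uy/ux}{|uy/ux|}.$$
Then $t(A^nx)=n$ and $z(A^nx)=\omega^n$.

For an integer $N\ge1$ and a rational $c>0$, take $S=\{x\}$, and let $T$ consist of those $y$ for which $t(y)$ is real, $t(y)\ge N$ and $t(y)|z(y)-1|<c$. For large $t$, the $j$-th component has window
$$\{z:|\omega^{d+j}z^E-1|<c/(d+j+Pt)\},\qquad E=E_{\lambda^P}\ne0.$$
So the exponent is $1$. Deciding these instances lets us approximate $\inf_{n\ge N}n|\omega^n-1|$ by bisection.

We have $|\omega^n-1|=2\sin(\pi\|n\vartheta\|)\ge4\|n\vartheta\|$, and $n\|n\vartheta\|<1$ infinitely often. Hence only indices with $n\|n\vartheta\|\le2$ affect this infimum, and the same holds for $\inf_{n\ge N}n\|n\vartheta\|$. For those indices,
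$$0\le2\pi n\|n\vartheta\|-n|\omega^n-1|\le 8\pi^3/(3N^2).$$
Taking $N$ large and inspecting the indices $n<N$ directly, we approximate $L(\vartheta)$ as closely as we wish. ∎

## 5 Several Commuting Matrices

### 5.1 Systems with Several Exponents

Let $G=\mathbb R_{>0}^\nu\times\mathbb T^k$ with $\nu\in\{1,2\}$, and put $r=\nu+k$. Fix $g=(\alpha_1,\dots,\alpha_r)\in G$ with multiplicatively independent algebraic coordinates. Write its last $k$ coordinates as $\exp(2\pi i\theta_l)$.

Put $\mathbb F=\mathbb Q$ if $\nu=1$. If $\nu=2$, put $\mathbb F=\mathbb Q(\tau)$ with $\tau=\log\alpha_2/\log\alpha_1$. We assume that
$$1,\theta_1,\dots,\theta_k\text{ are linearly independent over }\mathbb F.\tag{$*$}$$
This holds automatically if $\nu=1$ or $k=0$.

For $n\in\mathbb Z^m$, write $g^n=(g^{n_1},\dots,g^{n_m})\in G^m$. A *character* of $G^m$ is a Laurent monomial in its coordinates. We identify it with its exponents $\chi=(\chi_1,\dots,\chi_r)\in(\mathbb Z^m)^r$, so that
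$$\chi(g^n)=\prod_{l\le r}\alpha_l^{\chi_l\cdot n},\qquad \log|\chi(g^n)|=\ell_\chi(n):=\sum_{l\le\nu}(\chi_l\cdot n)\log\alpha_l .$$
Up to the factor $\log\alpha_1$, the linear form $\ell_\chi$ has coefficients in $\mathbb F$.

A *system in $m$ variables* is a Boolean combination of sign conditions on real-valued linear combinations of characters, with algebraic coefficients. Systems define exactly the semialgebraic subsets of $G^m$. A *solution* is an $n\in\mathbb Z^m$ such that $g^n$ satisfies the system.

**Proposition 12.** *Assume $(*)$. From a system $X$ in $m\ge1$ variables, one can compute a bound $N$ and finitely many systems in fewer variables such that:*

1. *if $X$ has a solution with $|n|\ge N$, then one of the new systems has a solution;*
2. *if one of the new systems has a solution, then so does $X$.*

A large solution lies close to one of finitely many subspaces. We replace each polynomial by its initial form along that subspace, as in tropical geometry. We then replace the large exponents by a free point of a power of $G$, which quantifier elimination removes. Reductions that alternate height bounds with Kronecker's theorem were used for planar rotations in [17], and for linear inequalities in powers of two bases in [18].

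### 5.2 Eliminating the Large Exponents

The second part of Proposition 12 rests on a density statement. Its first step can be viewed as a consequence of the Kronecker normal form of a matrix pencil, but we give a direct argument.

**Lemma 13.** *Assume $(*)$. Let $m\ge1$, and let $V\subseteq\mathbb R^{m}$ be a subspace defined over $\mathbb F$ that lies in no proper rational subspace. Let $\mathcal C$ be a non-empty open subset of $V$, and let $u\in G^{m}$. Then there are $v\in\mathcal C$, real numbers $t_j\to\infty$ and integer vectors $n_j=t_jv+O(1)$ such that $\psi(g^{n_j})\to\psi(u)$ for every character $\psi$ with $\ell_\psi|_V=0$.*

*Proof.* Let $\Lambda$ be the lattice of characters $\psi$ that involve only the positive real coordinates and satisfy $\ell_\psi|_V=0$. We first find $w\in\mathbb R^m$ such that
$$\ell_\psi(w)=\log\psi(u)\qquad(\psi\in\Lambda).\tag{5}$$
If $\nu=1$, then $V=\mathbb R^m$ and $\Lambda=0$, so there is nothing to prove.

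Let $\nu=2$, and let the pairs $(p_i,p_i')\in\mathbb Z^m\times\mathbb Z^m$ form a basis of $\Lambda$. It suffices to show that the vectors $p_i+\tau p_i'$ are linearly independent over $\mathbb R$, or equivalently over $\mathbb F$. Suppose not. Since $\tau$ is transcendental, there are polynomials $\xi_i\in\mathbb Q[x]$, not all zero, with
$$\sum_i\xi_i(x)(p_i+xp_i')=0.$$
The space $V$ has a basis of vectors $b(\tau)$ with $b\in\mathbb Q[y]^m$. Each such $b$ satisfies $(p_i+yp_i')\cdot b(y)=0$ identically in $y$. Combining these identities gives
$$0=\sum_i\xi_i(x)(p_i+xp_i')\cdot b(y)=(x-y)\sum_i\xi_i(x)\,p_i'\cdot b(y).$$
The coefficient vectors of the polynomials $b$ span a rational subspace containing $V$, so they span $\mathbb R^m$. It follows that $\sum_i\xi_i(x)p_i'=0$, and then that $\sum_i\xi_i(x)p_i=0$. Evaluating at a rational $x$ where some $\xi_i$ is non-zero contradicts the independence of the pairs $(p_i,p_i')$. So $w$ exists.

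Next, let $q_0,\dots,q_k\in\mathbb Z^m$ be such that $q_0+\sum_l\theta_lq_l$ is orthogonal to $V$. Apply $(*)$ to its scalar products with a basis of $V$ defined over $\mathbb F$. This shows that each $q_l$ is orthogonal to $V$, and hence zero. Avoiding countably many proper subspaces of $V$, we can therefore choose $v\in\mathcal C$ such that the coordinates of $(v,\theta_1v,\dots,\theta_kv)$ are linearly independent over $\mathbb Q$.

For $1\le l\le k$, write the $l$-th angular coordinates of $u$ as $\exp(2\pi i\beta_l)$ with $\beta_l\in\mathbb R^m$. Theorem 2 gives $t_j\to\infty$ such that, modulo $\mathbb Z^m$,
$$t_jv\to-w,\qquad t_j\theta_lv\to\beta_l-\theta_lw\quad(1\le l\le k).$$
Let $n_j$ be an integer vector nearest to $t_jv+w$. Then $n_j=t_jv+w+o(1)$, and $\theta_ln_j\to\beta_l$ modulo $\mathbb Z^m$. So the angular coordinates of $g^{n_j}$ converge to those of $u$. By (5), $\psi(g^{n_j})\to\psi(u)$ for all $\psi\in\Lambda$. Every character with $\ell_\psi|_V=0$ is the product of an element of $\Lambda$ and a character in the angular coordinates, so the lemma follows. ∎

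*Proof of Proposition 12.* Let $\mathcal F$ be the finite set of linear forms
$$n\mapsto(\chi_l-\chi'_l)\cdot n\quad(1\le l\le r)\qquad\text{and}\qquad\ell_\chi-\ell_{\chi'},$$
where $\chi,\chi'$ range over the characters occurring in $X$.

**The new systems.** Consider each non-zero subspace $V$ that is the common kernel of a subset of $\mathcal F$, including $V=\mathbb R^m$. A *chamber* of $V$ is a connected component of what remains of $V$ after removing the kernels of those forms in $\mathcal F$ that do not vanish on $V$. Let $K$ be the smallest rational subspace containing $V$, and put $m'=\dim K\ge1$. The subspaces $V$ and $K$, and the chambers, are computable by linear algebra and linear programming over $\mathbb F$.

Extend a basis of $K\cap\mathbb Z^m$ to a basis of $\mathbb Z^m$. This splits an exponent vector as $n=n'+n''$ with $n'\in K$. By the corresponding monomial change of coordinates, it also splits a point of $G^m$ as $(u,y)\in G^{m'}\times G^{m-m'}$. Each polynomial $R$ of $X$ takes the form
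$$R(u,y)=\sum_\psi c_\psi(y)\psi(u),$$
where the $\psi$ are distinct characters of $G^{m'}$.

Fix a chamber $\mathcal C$ of $V$. Each difference $\ell_\psi-\ell_{\psi'}$ either vanishes on $V$ or has constant non-zero sign on $\mathcal C$. For given $y$, call $\psi$ *leading* if $c_\psi(y)\ne0$ and $\ell_\psi$ is maximal on $\mathcal C$ subject to this condition. Let $R_{\mathcal C}(u,y)$ be the sum of the leading terms, or zero if all the $c_\psi(y)$ vanish. Complex conjugation permutes the leading terms, so $R_{\mathcal C}$ is real-valued. It is a computable semialgebraic function.

Let $Y_{V,\mathcal C}$ be the set of $y\in G^{m-m'}$ for which some $u\in G^{m'}$ satisfies both of the following:

- for each $R$, we have $R_{\mathcal C}(u,y)\ne0$ unless $R(\cdot,y)$ vanishes identically;
- the signs of the numbers $R_{\mathcal C}(u,y)$ satisfy the Boolean formula of $X$.

By quantifier elimination, $Y_{V,\mathcal C}$ is defined by a computable system in $m-m'<m$ variables. These are the new systems.

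**Proof of (2).** Suppose that $y=g^{n''}$ lies in $Y_{V,\mathcal C}$, with witness $u$. Apply Lemma 13 inside $K$ to obtain vectors $n'_j=t_jv+O(1)$ with $v\in\mathcal C$.

Consider an $R$ for which $R(\cdot,y)$ is not identically zero, and let $\psi_0$ be a leading character. Its modulus $|\psi_0|$ is again a character. If $\psi$ is leading, then the linear form of $\psi/|\psi_0|$ vanishes on $V$, so Lemma 13 applies to this quotient. For every other $\psi$ with $c_\psi(y)\ne0$ we have $\ell_\psi(n_j')-\ell_{\psi_0}(n_j')\to-\infty$. Hence
$$\frac{R(g^{n_j'},y)}{|\psi_0(g^{n_j'})|}\longrightarrow\frac{R_{\mathcal C}(u,y)}{|\psi_0(u)|}\ne0.$$
For large $j$, every $R$ thus has the required sign, and $n_j'+n''$ solves $X$.

**Proof of (1).** The implied constants below are computable from $X$ and $g$. They do not depend on $n$ or on the parameters $\varepsilon_i$.

Choose positive rationals $1>\varepsilon_0>\varepsilon_1>\dots>\varepsilon_{|\mathcal F|+1}$, each sufficiently small in terms of the previous one. The requirements appear below, and each is computable. Then choose $N$ large in terms of all of them.

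Let $n$ be a solution with $Z=|n|\ge N$. By the pigeonhole principle, some interval $[\varepsilon_{i+1},\varepsilon_i)$ contains none of the numbers $|f(n)|/Z$ with $f\in\mathcal F$. Write $\varepsilon=\varepsilon_i$ and $\varepsilon'=\varepsilon_{i+1}$. Let $V$ be the common kernel of the forms with $|f(n)|<\varepsilon'Z$.

By linear algebra there is $v\in V$ with $|n-v|=O(\varepsilon'Z)$. For small $\varepsilon'$ this forces $V\ne0$. Split $n=n'+n''$ according to $V$. Since $v\in K$, we have
$$|n''|=O(\varepsilon'Z),\qquad|n'-v|=O(\varepsilon'Z).$$
A form $f\in\mathcal F$ that does not vanish on $V$ satisfies $|f(n)|\ge\varepsilon Z$. For small $\varepsilon'$, the numbers $f(v)$ and $f(n')$ then have the same sign, and
$$|f(v)|,\ |f(n')|\ge\varepsilon Z/2.\tag{6}$$
In particular, $v$ lies in a chamber $\mathcal C$ of $V$.

Put $u=g^{n'}$ and $y=g^{n''}$. Consider an $R$ for which $R(\cdot,y)$ is not identically zero. The coefficients $c_\psi(y)$ lie in a fixed number field and have height $O(1+\varepsilon'Z)$. We have $\psi(u)=\alpha^{E_\psi}$, where $E_\psi=(\psi_l\cdot n')_{l\le r}$ and $|E_\psi|=O(Z)$.

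If $\psi\ne\psi'$, then some integer form $\psi_l-\psi_l'$ is non-zero on $K$. By minimality of $K$, it is non-zero on $V$. It is the restriction of a form in $\mathcal F$, so (6) gives $|E_\psi-E_{\psi'}|\ge\varepsilon Z/2$.

Let $\eta$ and $Z_0$ be given by Lemma 4 for the parameter $\varepsilon/4$. For $\varepsilon'$ small in terms of $\eta$, and $N\ge Z_0$ large, the coefficients have height at most $\eta Z$. Applying Lemma 4 to the leading terms gives, for any leading $\psi_0$,
$$|R_{\mathcal C}(u,y)|\ge e^{-\varepsilon Z/4}|\psi_0(u)|.$$
By (6), the remaining terms have total modulus at most
$$\exp\big(O(1+\varepsilon'Z)-\varepsilon Z/2\big)\,|\psi_0(u)|.$$
This is strictly smaller when $\varepsilon'$ is small and $N$ is large. Thus $R_{\mathcal C}(u,y)$ is non-zero and has the sign of $R(g^n)$. Hence $u$ witnesses that $g^{n''}\in Y_{V,\mathcal C}$. ∎

### 5.3 The Orbit Problem for Commuting Matrices

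**Theorem 14.** *Let $A_1,\dots,A_m\in\mathbb Q^{d\times d}$ be commuting matrices, diagonalisable over $\mathbb C$. Let $\Gamma$ be the group generated by the moduli of their non-zero eigenvalues. Suppose that either*

1. *$\Gamma$ has rank at most one, or*
2. *$\Gamma$ has rank two and every non-zero eigenvalue has argument a rational multiple of $\pi$.*

*Then it is decidable, given the matrices and semialgebraic sets $S,T\subseteq\mathbb R^d$, whether $A_1^{n_1}\cdots A_m^{n_m}S$ meets $T$ for some $n_1,\dots,n_m\in\mathbb N$. Both $d$ and $m$ are part of the input.*

*Proof.* Under $(*)$, solvability of systems is decidable by induction on the number of variables. A system in no variables only compares algebraic numbers. Otherwise, apply Proposition 12, test all $n$ with $|n|<N$, and recurse on the new systems.

It remains to express the problem by systems. Define $P$ and $\gamma$ as in Section 3.1, using the eigenvalues of all the $A_i$. Let $g$ consist of a basis of $\Gamma$ with $\alpha_1>1$, followed by $\gamma$. If $\Gamma$ is trivial, use $\alpha_1=2$. The hypotheses give $\nu=1$ or $k=0$, so $(*)$ holds.

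Split into cases according to which $n_i$ are zero, and discard the corresponding matrices. Write each remaining exponent as $n_i=j_i+Pe_i$ with $1\le j_i\le P$ and $e_i\ge0$, and split again according to the $j_i$.

The $P$-th power of each non-zero eigenvalue is a Laurent monomial in the coordinates of $g$. By simultaneous diagonalisation, each entry of $\prod_iA_i^{n_i}$ is therefore a fixed linear combination of characters, evaluated at $(g^{e_i})_i$. Taking real parts, we may assume that these combinations are real-valued. Quantifier elimination turns the condition that the product maps a point of $S$ into $T$ into a system. The constraints $e_i\ge0$ are expressed by $\alpha_1^{e_i}\ge1$. ∎

**Corollary 15.** *Multiple reachability with semialgebraic source and target is decidable for:*

1. *all diagonalisable $2\times2$ rational matrices;*
2. *all diagonalisable $3\times3$ rational matrices of determinant $\pm1$;*
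3. *all rational orthogonal matrices, and their rational multiples, in every dimension.*

*Proof.* Work in $(\mathbb R^d)^m$. Let $A_i$ act as $A$ on the $i$-th block and as the identity on the others. Take the source $\{(x,\dots,x):x\in S\}$, and let the target be the set of $m$-tuples of distinct points of $T$.

In the first two cases, $\Gamma$ has rank at most two if the eigenvalues are real, and rank at most one otherwise. In the third case its rank is at most one. So Theorem 14 applies. ∎

**Remark 16.** Proposition 12 with $g=(2,3)$ also decides the existential theory of $(\mathbb R,+,\times,<,2^{\mathbb Z},3^{\mathbb Z})$. Negated predicates cause no difficulty: a positive $x$ lies outside $2^{\mathbb Z}$ exactly when $y<x<2y$ for some $y\in2^{\mathbb Z}$, and similarly for $3^{\mathbb Z}$. The full theory is undecidable by a theorem of Hieronymi [12]. The existential theory of the integers with addition, order and two such predicates was decided in [18].

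## 6 Discussion

We have not decided every instance in dimension four. Proposition 11 shows that doing so for even one mixed matrix would give an algorithm for an approximation type. Thus the unmixed matrices are exactly those that avoid this obstruction, and Theorem 9 makes progress on all the others.

In angular rank one, Lemma 8 reaches every exponent below $1$ when the centre of the window converges at rate $O(1/t)$. In general the range $3/4<a<1$ remains open, as do finite exponents $a\ge1$. We claim no complexity bound, because the function $C$ in Theorem 3 is obtained by proof search.

For several matrices, the proof of Theorem 14 covers every $\Gamma$ of rank two for which $(*)$ holds. Schanuel's conjecture implies that it always does.

Rank three raises a different difficulty. Take
$$A_1=\operatorname{diag}(3,1,\tfrac15),\qquad A_2=\operatorname{diag}(\tfrac12,5,1),\qquad A_3=\operatorname{diag}(1,\tfrac13,2),$$
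and $S=\{(1,1,1)\}$. The coordinatewise logarithm of the orbit lies in the plane
$$\xi_1\log5+\xi_2\log2+\xi_3\log3=0.$$
It is dense in that plane, by Theorem 2 applied to the direction $(\log2,\log3,\log5)$. For positive algebraic $p,q,r$, the target $\{x_1>p,\ x_2>q,\ x_3>r\}$ is therefore reached exactly when
$$\log p\log5+\log q\log2+\log r\log3<0.$$
By also testing the reciprocals of $p,q,r$, a decision procedure would determine whether this quadratic expression in logarithms vanishes. That requires transcendence results beyond those used here.
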